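% Claude. Autonomous unpublished manuscript
\input amstex
\input amsppt.sty
\magnification=1200
\NoBlackBoxes
\def\capa{\operatorname{Cap}}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\re{\operatorname{Re}}

\topmatter
\title A Kellogg theorem for the Bergman kernel \endtitle
\abstract We prove that the Bergman kernel of every bounded pseudoconvex
domain tends to infinity at all boundary points outside a pluripolar set,
with an optimal integral bound for its growth. We also show that it tends
to infinity at each point that is regular for the Laplacian, and that the
irregular points form a pluripolar set.
\endabstract
\keywords Bergman kernel, $L_h^2$-domain of holomorphy, pluripolar set,
Wiener criterion
\endkeywords
\endtopmatter

\document
Open balls in $\Bbb C^n$ are written $B(a,r)$, discs in $\Bbb C$ are written
$\triangle(a,r)$, and $E$ is the unit disc. We use
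$d^c:=i(\bar\partial-\partial)$ and $\omega:=dd^c|z|^2$. The letters $C,c$
stand for positive constants that may change from line to line.

For an open set $D\subset\Bbb C^n$ let $L_h^2(D)$ be the space of square
integrable holomorphic functions, and let
$K_D(z):=\sup\{|f(z)|^2:f\in L_h^2(D),\ \|f\|\leq1\}$ be {\it the Bergman
kernel}. For $w\in\partial D$ put
$$m_D(w,r):=\inf\{K_D(z):z\in D\cap B(w,r)\}.$$

{\it The capacity} of a compact set $A\subset\Bbb C^n$ is
$\capa A:=\inf\int(|\nabla\varphi|^2+\varphi^2)$, where $\varphi$ runs over
compactly supported Lipschitz functions with $\varphi\geq1$ on $A$. For
$n\geq2$ and sets of bounded diameter it is comparable to the Newtonian
capacity. For a closed set $F\subset\Bbb C^n$ put
$$\sigma_F(a,r):=r^{2-2n}\capa(F\cap\bar B(a,r)).$$
If $H\owns a$ is a complex affine subspace, then $\sigma_{F\cap H}(a,r)$ is
computed inside $H$, with $\dim H$ in place of $n$. A boundary point of $D$
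is {\it regular} if it is regular for the Dirichlet problem for the
Laplacian in $\Bbb R^{2n}$.

Pflug and Zwonek \cite{Pfl-Zwo~1} proved that for a bounded pseudoconvex
domain $D$ the following conditions are equivalent:
$$\gather
\text{$D$ is an $L_h^2$-domain of holomorphy},\tag1\\
\text{$\limsup_{D\owns z\to w}K_D(z)=\infty$ for every $w\in\partial D$},
\tag2\\
\text{$B(w,r)\setminus D$ is not pluripolar for any $w\in\partial D$, $r>0$}.
\tag3
\endgather$$
The passage from \thetag3 to \thetag2 rests on Sadullaev's theorem on
pseudoconcave sets with polar fibres \cite{Sad}. Later work treated
envelopes of holomorphy \cite{Irg} and unbounded Hartogs domains
\cite{Pfl-Zwo~3}.

Condition \thetag2 says nothing about lower limits or about the speed of
growth. Consider therefore two properties of a single point
$w\in\partial D$:
$$\gather
\text{$w$ is regular},\tag4\\
\lim_{D\owns z\to w}K_D(z)=\infty.\tag5
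\endgather$$
In the plane \thetag4 implies \thetag5 (\cite{Pfl-Zwo~1}, Proposition 6), so
by Kellogg's theorem \thetag5 fails only on a polar set. Much finer planar
results are in \cite{Zwo} and \cite{Pfl-Zwo~2}. In higher dimension \thetag5
is known under additional assumptions, such as an outer cone condition
\cite{Pfl} or hyperconvexity \cite{Ohs}. Chen \cite{Chen} obtained lower
bounds for $K_D$ when the complement of $D$ is uniformly thick along suitable
complex lines.

We show that \thetag5 holds quasi-everywhere with no additional assumption.
From now on $n\geq2$.

\proclaim{Theorem 1} Let $D\subset\Bbb C^n$ be a bounded pseudoconvex domain.
Then there is a pluripolar set $P\subset\partial D$ such that \thetag5 holds
at every $w\in\partial D\setminus P$. More precisely,
$$\int_0^1r\,m_D(w,r)\,dr=\infty,\quad w\in\partial D\setminus P.\tag6$$
\endproclaim

In particular,
$\limsup_{r\to0}r^2(\log\frac1r)^{1+\epsilon}m_D(w,r)=\infty$ for all such
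$w$ and all $\epsilon>0$. The implication
\thetag3$\implies$\thetag2 follows at once (Corollary 12), and Sadullaev's
theorem is not used. The bound \thetag6 is optimal (Example 13). Neither the
exceptional set nor the boundedness of $D$ can be dropped (Remark 14).

Both planar facts quoted above also extend to $\Bbb C^n$.

\proclaim{Theorem 2} If $D\subset\Bbb C^n$ is a pseudoconvex domain with
$\diam D\leq1$, then
$$K_D(z)\geq c_n\frac{\capa(\bar B(z,r)\setminus D)}{r^{2n}\log(1/r)},
\quad z\in D,\ 0<r\leq\tfrac14.\tag7$$
Consequently, \thetag4 implies \thetag5 for every bounded pseudoconvex
domain.
\endproclaim

\proclaim{Theorem 3} The irregular boundary points of a bounded pseudoconvex
domain in $\Bbb C^n$ form a pluripolar set.
\endproclaim

The classical Kellogg theorem gives only that this set is polar in
$\Bbb R^{2n}$. An outer cone and hyperconvexity each imply \thetag4, so
Theorem 2 contains both of these criteria for \thetag5.

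We collect the tools needed in the proofs, starting with classical potential
theory (see \cite{Ada-Hed}, \cite{Ran}).

-- (Wiener) In every dimension, a closed set $F$ is thin at $a$ if and only if
$\sum_k\sigma_F(a,2^{-k})<\infty$. A point $w\in\partial D$ is irregular if
and only if the complement of $D$ is thin at $w$.

-- If a closed set $F\subset\Bbb C$ is thin at $a$, then it misses arbitrarily
small circles centred at $a$. Moreover, there is a subharmonic function
$v\leq1$ near $a$ with $v(a)>0$ and $v\leq0$ on $F\setminus\{a\}$.

-- $\capa$ is monotone, subadditive and outer regular. In the plane
$\capa\bar\triangle(a,2^{-k})\leq C/k$. For $n\geq2$ and $r\leq3n$ we have
$\sigma_F(a,r)\leq C$.

-- If $n\geq2$ and $\epsilon>0$, then by Hardy's inequality there is a
$\varphi\in C_0^\infty(B(a,2r))$, equal to $1$ near $F\cap\bar B(a,r)$, with
$$\int(|\nabla\varphi|^2+r^{-2}\varphi^2)\leq
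Cr^{2n-2}(\sigma_F(a,r)+\epsilon).\tag8$$

From \cite{Bed-Tay} (see also \cite{Kli}) we use the Monge--Amp\`ere calculus
for bounded plurisubharmonic functions, including the
Chern--Levine--Nirenberg inequality and convergence along decreasing
sequences. We also use two further facts. Every non-pluripolar Borel subset
of a ball contains a compact set carrying a non-zero measure $(dd^cv)^n$,
with $v$ bounded and plurisubharmonic in the ball. Such measures vanish on
pluripolar sets.

As in \cite{Pfl-Zwo~1}, the Bergman kernel is linked to complex lines by the
following consequence of the Ohsawa--Takegoshi theorem.

\proclaim{Theorem 4 {\rm(see \cite{Ohs-Tak})}} If $D\subset\Bbb C^n$ is
pseudoconvex, $\diam D\leq1$, and $L$ is a complex line through $z\in D$,
then $K_{D\cap L}(z)\leq C_nK_D(z)$.
\endproclaim

Every bounded pseudoconvex open set is exhausted by relatively compact open
subsets with smooth pseudoconvex boundary. On such sets we use the following
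scalar form of the Morrey--Kohn identity. The same boundary term drives the
variation formulas for the Robin constant in \cite{Yam} and \cite{Lev-Yam}.

\proclaim{Lemma 5} Let $\Omega\subset\Bbb C^N$ be a bounded open set with
smooth pseudoconvex boundary. Let $W\leq0$ be smooth with compact support,
and let $S$ be a smooth closed strongly positive $(N-2,N-2)$-form near
$\bar\Omega\cup\supp W$. Let $h$ be smooth, real, and pluriharmonic near
$\supp W\setminus\Omega$. If a real $\chi\in C^\infty(\bar\Omega)$ equals $h$
on $\partial\Omega$ and is extended by $h$ outside $\Omega$, then
$$\int d\chi\wedge d^c\chi\wedge dd^cW\wedge S\leq
\int_\Omega|W|\,(dd^c\chi)^2\wedge S.$$
\endproclaim
\demo{Proof} Put $u:=\chi-h$ and $f:=u+2h$. Since $u=0$ on $\partial\Omega$,
Stokes' formula gives
$$\int_\Omega du\wedge d^cf\wedge dd^cW\wedge S=
-\int_\Omega W\,dd^cu\wedge dd^cf\wedge S+
\int_{\partial\Omega}W\,d^cu\wedge dd^cf\wedge S.$$
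It also gives
$\int dh\wedge d^ch\wedge dd^cW\wedge S=-\int_\Omega W(dd^ch)^2\wedge S$.
Adding these equalities, and using $W\,dd^ch=0$ on $\partial\Omega$, we see
that the left side of the assertion minus its right side is
$\int_{\partial\Omega}W\,d^cu\wedge dd^cu\wedge S$. Write $u=g\varrho$ with a
defining function $\varrho$. On $\partial\Omega$ we have
$d^cu\wedge dd^cu\wedge S=g^2\,d^c\varrho\wedge dd^c\varrho\wedge S\geq0$,
by pseudoconvexity. \qed
\enddemo

We shall mostly apply Lemma 5 as follows. Write the points of $\Bbb C^{m+1}$
as $(x,\eta)$, $x\in\Bbb C^m$, and let $T$ be a smooth closed strictly
positive $(m-1,m-1)$-form in $x$. Define $t_{jk}$ by
$2i\,dx_j\wedge d\bar x_k\wedge T=t_{jk}\,dV(x)$ and put
$$\Cal Lf:=\sum t_{jk}f_{x_j\bar x_k},\qquad
|\partial_xf|_T^2:=\sum t_{jk}f_{x_j}\overline{f_{x_k}}.$$
Let $\alpha,\gamma$ be real $(1,1)$-forms on $\Bbb C^{m+1}$, with
coefficients normalized so that those of $dd^cf$ are the mixed second
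derivatives of $f$. Then
$$\alpha\wedge\gamma\wedge T=4\sum_{j,k}\re\bigl[t_{jk}
(\alpha_{\eta\bar\eta}\gamma_{j\bar k}+\gamma_{\eta\bar\eta}\alpha_{j\bar k}
-2\alpha_{j\bar\eta}\overline{\gamma_{k\bar\eta}})\bigr]\,dV.\tag9$$
Given a smooth function $a=a(\eta)>0$, let $\chi$ minimize
$$\int_\Omega(|f_\eta|^2+a|\partial_xf|_T^2)\tag10$$
among real functions with boundary values $h$. Since $T$ is closed, $\chi$
solves the uniformly elliptic equation
$\chi_{\eta\bar\eta}+a\Cal L\chi=0$. Hence $\chi\in C^\infty(\bar\Omega)$, and
by \thetag9
$$(dd^c\chi)^2\wedge T=-8\bigl(a^{-1}|\chi_{\eta\bar\eta}|^2+
|\partial_x\chi_{\bar\eta}|_T^2\bigr)\,dV\leq0.\tag11$$

Our first step is to compare the capacity of the complement with that of its
slices. Below, $dL$ and $dH$ are the unitarily invariant probability measures
on complex lines and hyperplanes through a given point.

\proclaim{Lemma 6} Let $D\subset\Bbb C^n$ be a bounded pseudoconvex open set
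and $F:=\Bbb C^n\setminus D$. Then for $w\in F$ and $0<r\leq4^{-n}$
$$\int\sigma_{F\cap L}(w,r)\,dL\leq C_n\,\sigma_F(w,4^{n-1}r).$$
\endproclaim
\demo{Proof} Let $w=0$. By induction on the dimension it suffices to prove
$\int\sigma_{F\cap H}(0,r)\,dH\leq C\sigma_F(0,4r)$.

Take $h\in C_0^\infty(B(0,8r))$ as in \thetag8 for the radius $4r$. Choose a
smooth pseudoconvex $\Omega\subset\subset D\cap B(0,8r)$ so large that $h=1$
near $\bar B(0,4r)\setminus\Omega$. Let $\chi$ be harmonic in $\Omega$ and
equal to $h$ elsewhere. Then $\int|\nabla\chi|^2\leq\int|\nabla h|^2$. Also
$(dd^c\chi)^2\wedge\omega^{n-2}\leq0$ in $\Omega$, because the complex
Hessian of $\chi$ has trace zero.

Apply Lemma 5 with $S=\omega^{n-2}$ and
$W=\kappa\log\frac{|z|^2+\delta^2}{17r^2}$. Here $0<\delta<r$, and $\kappa$
is a standard cut-off function supported in $B(0,4r)$ and equal to $1$ on
$B(0,2r)$. Letting $\delta\to0$ we obtain
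$$\int_{B(0,2r)}d\chi\wedge d^c\chi\wedge dd^c\log|z|^2\wedge\omega^{n-2}
\leq Cr^{-2}\int|\nabla\chi|^2.$$
By Crofton's formula the left side is a constant multiple of the mean over
$H$ of $\int_{H\cap B(0,2r)}|\nabla(\chi|_H)|^2$. The mean of $\int_H\chi^2$
equals $c\int\chi^2|z|^{-2}$, which is at most $C\int|\nabla\chi|^2$. Now cut
$\chi|_H$ off between the radii $r$ and $2r$ and use it as a test function
for $F\cap H\cap\bar B(0,r)$. \qed
\enddemo

Next we study harmonic measures of parallel slices. Fix a polydisc
$Q'\subset\Bbb C^{n-1}$ and $0<b<1$, and put $Q:=Q'\times\triangle(0,b)$. Fix
a smooth $h:\Bbb C\to[0,1]$ with $h=0$ near $\bar\triangle(0,b)$ and $h=1$
near $\Bbb C\setminus E$. Let $D$ be a bounded pseudoconvex open set with
$$\overline{Q'}\times\{b\leq|\xi|\leq1\}\subset D.\tag12$$
For $z'\in Q'$ put $U(z'):=\{\xi\in E:(z',\xi)\in D\}$. Let $G(z',\cdot)$ be
the harmonic measure of $\partial E$ in $U(z')$, extended by $h$ to
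$\Bbb C$. Thus $0\leq G\leq1$, $G=0$ on $Q\setminus D$, and
$G(z',\cdot)-h\in W_0^{1,2}(U(z'))$.

For large $k$ the pseudoconvex sets
$D_k:=\{z\in D:\dist(z,\partial D)>1/k\}$ also satisfy \thetag{12}, and the
corresponding functions $G_k$ increase to $G$. We have
$G(z',\cdot)\geq G_k(z_0',\cdot)$ when $|z'-z_0'|<1/k$, so $G$ is lower
semicontinuous.

Let $\rho_r$ be a radial mollifier supported in $\triangle(0,r)$ and put
$$G^r(z):=\int G(z',z_n+\eta)\rho_r(\eta)\,dV(\eta),\quad z\in Q.$$
This function is lower semicontinuous too. Denote by $G^{r,\epsilon}$ its
convolution with a mollifier of radius $\epsilon$ in $\Bbb C^n$.

\proclaim{Lemma 7} For every compact $A\subset Q$ there are $C,r_0>0$,
independent of $D$, such that
$$\int_AdG^{r,\epsilon}\wedge d^cG^{r,\epsilon}\wedge T\leq
C\int_{\bar Q}\omega\wedge T$$
for all $r,\epsilon<r_0$ and all closed positive currents $T$ of bidimension
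$(1,1)$ near $\bar Q$.
\endproclaim
\demo{Proof} By regularization we may assume that $T$ is smooth and strictly
positive. Fix a non-negative $\theta\in C_0^\infty(Q)$ and let $r<(1-b)/4$.
We prove that $G^r\in W^{1,2}_{\text{loc}}(\{\theta>0\})$ and
$$\int\theta^2|\partial_zG^r|_T^2\leq C\int_{\supp\theta}\omega\wedge T,
\tag13$$
with $C$ independent of $D$, $r$ and $T$. The lemma then follows from
Jensen's inequality and \thetag{13} applied to translates of $T$.

Consider the bounded pseudoconvex open set
$$\Cal U:=\{(z,\eta)\in Q\times\Bbb C:z_n+\eta\in U(z')\}
\subset Q\times\triangle(0,2)$$
and put $\tilde h(z,\eta):=h(z_n+\eta)$. Exhaust $\Cal U$ by smooth
pseudoconvex sets $\Omega_j$. Let $\chi_j$ minimize \thetag{10} on $\Omega_j$,
with $x=z$, $a=1/j$ and boundary values $\tilde h$, and extend it by
$\tilde h$.

Let $\Cal H$ be the completion of $C_0^\infty(\Cal U)$ in the norm
$\|u_\eta\|_{L^2}$, which dominates $c\|u\|_{L^2}$. Let $\chi$ minimize
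$\int_{\Cal U}|f_\eta|^2$ in $\tilde h+\Cal H$. On almost every fibre $\chi$
is harmonic and $\chi-\tilde h\in W_0^{1,2}$. Hence
$\chi(z,\eta)=G(z',z_n+\eta)$ almost everywhere. Each element of
$\tilde h+C_0^\infty(\Cal U)$ competes with $\chi_j$ for large $j$, and
$\int_{\Cal U}|(\chi_j)_\eta|^2=\int_{\Cal U}|\chi_\eta|^2+
\int_{\Cal U}|(\chi_j-\chi)_\eta|^2$. Therefore
$$\int_{\Cal U}|(\chi_j-\chi)_\eta|^2+
\frac1j\int_{\Cal U}|\partial_z\chi_j|_T^2\to0.\tag14$$

Put $V:=\kappa\cdot(\rho_r*\log|\eta/4|)\leq0$, where $\kappa$ is a fixed
cut-off function supported in $\triangle(0,3)$ and equal to $1$ on
$\triangle(0,2)$. On the latter disc $V_{\eta\bar\eta}=\frac\pi2\rho_r$. By
\thetag{12}, for large $j$ the function $\tilde h$ is locally constant near
$(\supp\theta\times\Bbb C)\setminus\Omega_j$. Fix such a $j$ and write
$f:=\chi_j$, $R:=df\wedge d^cf$. Lemma 5 and \thetag{11} give
$$\int_{\Omega_j}dd^c(\theta^2V)\wedge R\wedge T\leq-J,\qquad
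J:=8\int_{\Omega_j}\theta^2|V|\bigl(j|f_{\eta\bar\eta}|^2+
|\partial_zf_{\bar\eta}|_T^2\bigr).$$
Over $\supp\theta$ the form $R$ restricts to zero on $\partial\Omega_j$, and
$dR=-df\wedge dd^cf$. By Stokes' formula the left side therefore equals
$$\int_{\Omega_j}\bigl(\theta^2dd^cV\wedge R-V\,dd^c\theta^2\wedge R
+2V\,df\wedge d^c\theta^2\wedge dd^cf\bigr)\wedge T.$$
By \thetag9 the first term contributes
$2\pi\int\theta^2\rho_r|\partial_zf|_T^2$. The second has density of modulus
$4|V||\Cal L\theta^2||f_\eta|^2$. The third has density of modulus at most
$$C|V|\,\theta\,|\partial_z\theta|_T\bigl(|f_{\eta\bar\eta}||\partial_zf|_T+
|f_\eta||\partial_zf_{\bar\eta}|_T\bigr).$$
By the Cauchy--Schwarz inequality we absorb the second derivatives of $f$ in
$J$ and get
$$\int\theta^2\rho_r|\partial_z\chi_j|_T^2\leq
C\int|V|\bigl(|\Cal L\theta^2|+|\partial_z\theta|_T^2\bigr)
\Bigl(|(\chi_j)_\eta|^2+\frac1j|\partial_z\chi_j|_T^2\Bigr).$$
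The functions $z\mapsto\int\chi_j(z,\eta)\rho_r(\eta)\,dV(\eta)$ tend to $G^r$
in $L^2(Q)$. So \thetag{14}, Jensen's inequality and weak lower
semicontinuity yield \thetag{13}, provided that
$$\int|V(\xi-z_n)|\,|\nabla_\xi G(z',\xi)|^2\,dV(\xi)\leq C,\quad z\in Q.
\tag15$$

To prove \thetag{15}, fix $z$ and write $G$ for $G(z',\cdot)$. If
$\varphi\in C_0^\infty(E)$, then $\varphi G\in W_0^{1,2}(U(z'))$. Thus
$\int\nabla G\cdot\nabla(\varphi G)=0$, which means that
$$\int\varphi|\nabla G|^2=\frac12\int G^2\Delta\varphi\leq
\frac12\|\Delta\varphi\|_{L^1}.$$
Take $\varphi(\xi)=-\kappa'(\xi)V(\xi-z_n)$, with a fixed cut-off function
$\kappa'\in C_0^\infty(E)$ equal to $1$ on $\triangle(0,(1+b)/2)$. Then
$\|\Delta\varphi\|_{L^1}\leq C$. Outside this disc $|V(\xi-z_n)|\leq C$, and
$\int|\nabla G|^2\leq\int|\nabla h|^2$. This proves \thetag{15}. \qed
\enddemo

Lemma 7 is an estimate of the kind that defines the complex Sobolev space of
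Dinh and Sibony \cite{Din-Sib}. The idea that such estimates control a
function outside a pluripolar set comes from that theory (see \cite{Vig},
\cite{Vig-Vu}). We give a direct argument.

\proclaim{Proposition 8} Let $D\subset\Bbb C^n$ be a bounded pseudoconvex
domain, $F:=\Bbb C^n\setminus D$, and let $X$ be a unit vector. Then
$$I_X:=\{w\in F:F\cap(w+\Bbb CX)\text{ is thin at $w$ in }w+\Bbb CX\}$$
is pluripolar.
\endproclaim
\demo{Proof} We may take $X=(0,\dots,0,1)$. First assume \thetag{12}. We claim
that the Borel set
$$Z:=\{w\in Q\setminus D:\liminf_{i\to\infty}G^{1/i}(w)>0\}$$
is pluripolar. If not, a compact subset of $Z$ carries a measure
$\mu=(dd^cv)^n\neq0$, with $v$ bounded and plurisubharmonic near $\bar Q$.
Choose $\theta\in C_0^\infty(Q)$ equal to $1$ on $\supp\mu$, and put
$A:=\supp\theta$.

For large $i$ the function $p_i:=G_i^{1/(3i),1/(3i)}$ vanishes on $\supp\mu$.
By lower semicontinuity and Fatou's lemma we can choose $\epsilon_i\to0$ so
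that $q_i:=G^{1/i,\epsilon_i}$ satisfies
$\int q_i\,d\mu\geq\int G^{1/i}\,d\mu-1/i$. Both $p_i$ and $q_i$ tend to $G$ in
$L^1(A)$. So the smooth functions $f_i:=q_i-p_i$ satisfy
$$|f_i|\leq1,\qquad f_i\to0\text{ in }L^1(A),\qquad
\liminf_{i\to\infty}\int\theta f_i\,d\mu>0.\tag16$$

Let $v_k\searrow v$ be smooth plurisubharmonic functions near $\bar Q$ and put
$T_k:=\sum_{l=0}^{n-1}(dd^cv)^l\wedge(dd^cv_k)^{n-1-l}$. These currents have
uniformly bounded mass on $\bar Q$. Integration by parts, the
Cauchy--Schwarz inequality and Lemma 7 give
$$\align
\Bigl|\int\theta f_i\bigl((dd^cv)^n-(dd^cv_k)^n\bigr)\Bigr|
&=\Bigl|\int d(\theta f_i)\wedge d^c(v-v_k)\wedge T_k\Bigr|\\
&\leq C\Bigl(\int_Ad(v-v_k)\wedge d^c(v-v_k)\wedge T_k\Bigr)^{1/2},
\endalign$$
with $C$ independent of $i$ and $k$. The last integral tends to $0$ as
$k\to\infty$, by the Bedford--Taylor convergence theorem. For fixed $k$ we
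have $\int\theta f_i(dd^cv_k)^n\to0$. Hence $\int\theta f_i\,d\mu\to0$. This
contradicts \thetag{16} and proves the claim.

Now let $w=(w',w_n)\in I_X$. Near $w_n$ there is a subharmonic $v\leq1$ with
$v(w_n)>0$ and $v(\xi)\leq0$ whenever $(w',\xi)\in F$, $\xi\neq w_n$. There are
also arbitrarily small circles about $w_n$ missing this slice of $F$. So we
can choose a polydisc $Q'$, a number $b$ and an affine change of the last
coordinate, all with rational data, such that $w\in Q$, \thetag{12} holds,
and $v$ has the stated properties near $\bar E$. The extended maximum
principle gives $v\leq G(w',\cdot)$ on $E\setminus\{w_n\}$. Thus
$G^r(w)\geq v(w_n)>0$ for small $r$. Hence $I_X$ is covered by countably many
sets of the form $Z$. \qed
\enddemo

\proclaim{Corollary 9} For $D$ and $F$ as in Proposition 8 put
$b_k(w):=\int\sigma_{F\cap L}(w,2^{-k})\,dL$. Then the set
$$P:=\{w\in\partial D:\sum_kb_k(w)<\infty\}$$
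is pluripolar.
\endproclaim
\demo{Proof} By outer regularity, $\sigma_{F\cap(w+\Bbb CX)}(w,r)$ is upper
semicontinuous in $(w,X)$. So $P$ and $\{(w,X):w\in I_X\}$ are Borel sets. If
$P$ is not pluripolar, it carries a non-zero measure $\mu$ vanishing on
pluripolar sets. By Wiener's criterion each $w\in P$ belongs to $I_X$ for
almost every $X$. Fubini's theorem gives an $X$ with $\mu(I_X)>0$, contrary
to Proposition 8. \qed
\enddemo

\demo{Proof of Theorem 3} By Wiener's criterion and Lemma 6, every irregular
point belongs to $P$. \qed
\enddemo

We turn to the Bergman kernel. The formula in the next lemma is a form of
the classical relation between the kernel and the Dirichlet problem.

\proclaim{Lemma 10} Let $U\subset\Bbb C$ be a bounded open set with $0\in U$.
Then
$$4\pi^2K_U(0)=\inf\int_{\Bbb C}|\nabla g|^2,\tag17$$
where $g$ runs over smooth functions equal to $1/\zeta$ outside a compact
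subset of $U$.

Suppose moreover that $U\subset E$, $K_U(0)\leq K$ and $0<R\leq1$, and that
either $R=1$ or $R^2K\log(2/R)\leq c$, where $c$ is a small absolute constant.
Then there is a smooth $g$, equal to $1/\zeta$ near
$\bar\triangle(0,R)\setminus U$, with
$$\int_{\triangle(0,R)}(|\nabla g|^2+R^{-2}|g|^2)\leq CK.\tag18$$
\endproclaim
\demo{Proof} Fix a smooth $h$ equal to $1/\zeta$ outside a small disc
$\triangle(0,\delta)\subset\subset U$. The infimum is the Dirichlet integral of
the function $\chi\in h+W_0^{1,2}(U)$ that is harmonic in $U$. The derivative
$\chi_{\bar\zeta}$ is antiholomorphic in $U$ and vanishes almost everywhere
outside $U$. For $f\in L_h^2(U)$ we have
$\int_Uf\chi_{\bar\zeta}=\int_Ufh_{\bar\zeta}=\pi f(0)$. Hence
$\int|\chi_{\bar\zeta}|^2=\pi^2K_U(0)$. Integration by parts gives
$\int|\chi_\zeta|^2=\int|\chi_{\bar\zeta}|^2$, and \thetag{17} follows.

For the second part take a competitor $g_0$ with
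$\int|\nabla g_0|^2\leq CK$, and let $\beta$ be its mean over
$\triangle(0,R)$. The mean of $g_0$ over $\partial E$ is zero, so
$|\beta|^2\leq CK\log(2/R)$. By Poincar\'e's inequality,
$\int_{\triangle(0,R)}|g_0-\beta|^2\leq CR^2K$. If $R=1$, take $g=g_0$.
Otherwise $|\beta|\leq1/(4R)$. Choose a smooth $\Psi:\Bbb C\to\Bbb C$ with
$|\nabla\Psi|\leq C$, $\Psi(t)=0$ for $|t|\leq1/(4R)$, and $\Psi(t)=t$ for
$|t|\geq1/(2R)$. Then $g:=\Psi\circ g_0$ works, since
$|g|\leq C|g_0-\beta|$. \qed
\enddemo

\proclaim{Proposition 11} There are $C,c_0>0$, depending only on $n$, with the
following property. Let $D\subset\Bbb C^n$ be a pseudoconvex domain with
$\diam D\leq1$, let $F:=\Bbb C^n\setminus D$, $z\in D$ and $0<4r\leq R\leq1$.
If $R=1$ or $R^2K_D(z)\log(2/R)\leq c_0$, then
$$\sigma_F(z,r)\leq Cr^2\log(R/r)\bigl(K_D(z)+R^{-2}\sigma_F(z,3nR)\bigr).$$
\endproclaim
\demo{Proof} Let $z=0$ and $M:=K_D(0)+R^{-2}\sigma_F(0,3nR)$. We parametrize
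lines through $0$ by $\Phi(s,\zeta):=(\zeta s,\zeta)$, $s\in\Bbb C^{n-1}$. Put
$Q_t:=\triangle(0,t)^{n-1}$, $U_s:=\{\zeta:\Phi(s,\zeta)\in D\}\subset E$, and
$$Z:=\{(s,\zeta)\in\bar Q_3\times\bar\triangle(0,R):\zeta\notin U_s\}.$$
Each cut-off function $\kappa_j$ below takes values in $[0,1]$ and satisfies
the natural derivative bounds for its scale.

By Theorem 4, $K_{U_s}(0)\leq CK_D(0)$ for $s\in\bar Q_3$. The function
provided by Lemma 10 for one value of $s$ also serves for all nearby values.
A partition of unity in $s$ therefore gives a smooth $g(s,\zeta)$, equal to
$1/\zeta$ near $Z$, that satisfies \thetag{18} with $K=CK_D(0)$ for every
$s\in\bar Q_3$.

Take $\varphi$ as in \thetag8 for the ball $B(0,3nR)$, with
$\epsilon=R^2K_D(0)$, and put
$$h:=\kappa_1g+(1-\kappa_1)\kappa_2\,\frac{\varphi\circ\Phi}\zeta.$$
Here $\kappa_1(\zeta)$ falls from $1$ to $0$ in $R/8\leq|\zeta|\leq R/4$, and
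$\kappa_2(\zeta)$ does so in $3R/4\leq|\zeta|\leq R$. Then $h=1/\zeta$ near
$Z\cap\{|\zeta|\leq2R/3\}$, and $h=0$ for $|\zeta|\geq R$.

Choose a smooth $a(\zeta)\in[\delta,R^{-2}]$, equal to $\delta$ for
$|\zeta|\leq R/4$ and to $R^{-2}$ for $|\zeta|\geq R/2$. Put
$$\Cal E(f):=\int_{Q_3\times\triangle(0,R)}
(|\nabla_\zeta f|^2+a|\nabla_sf|^2).$$
The real Jacobian of $\Phi$ is $|\zeta|^{2n-2}$. Moreover,
$|\nabla_\zeta(\varphi\circ\Phi)|+R^{-1}|\nabla_s(\varphi\circ\Phi)|\leq
C|\nabla\varphi|\circ\Phi$ on $Q_3\times\triangle(0,R)$. So \thetag8 and
\thetag{18} give $\Cal E(h)\leq CM$ if $\delta>0$ is small enough.

The set $(Q_3\times\triangle(0,R))\setminus Z$ is pseudoconvex. Choose in it a
relatively compact smooth pseudoconvex $\Omega$ so large that $h=1/\zeta$
near $(\bar Q_2\times\bar\triangle(0,2R/3))\setminus\Omega$. Let $\chi$ minimize
$\Cal E$ among functions equal to $h$ outside $\Omega$. Then
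$\Cal E(\chi)\leq CM$. The real and imaginary parts of $\chi$ satisfy
\thetag{11} with $(x,\eta)=(s,\zeta)$ and $t_{jk}=\delta_{jk}$.

Put $\ell:=2\log(R/r)$ and
$$\psi:=\log\frac{|\zeta|^2+r^2}{R^2},\qquad
V:=\ell\kappa_3(e^{\psi/\ell}-1),$$
where $\kappa_3(\zeta)$ falls from $1$ to $0$ in $R/2\leq|\zeta|\leq2R/3$. Then
$-\ell\leq V\leq0$. For $|\zeta|\leq R/2$ we have
$$V_{\zeta\bar\zeta}=e^{\psi/\ell}
\Bigl(\frac{r^2}{(|\zeta|^2+r^2)^2}+\frac{|\psi_\zeta|^2}\ell\Bigr),\qquad
|V_\zeta|^2\leq\ell V_{\zeta\bar\zeta}.\tag19$$
For $|\zeta|\geq R/2$ we have
$|V|+R|V_\zeta|+R^2|V_{\zeta\bar\zeta}|\leq C$.

Fix a non-negative $\theta\in C_0^\infty(Q_2)$ equal to $1$ on $Q_{3/2}$. Let
$f$ be the real or the imaginary part of $\chi$. Lemma 5 with $W=\theta^2V$,
together with \thetag9 and \thetag{11}, gives
$$\int\theta^2V_{\zeta\bar\zeta}|\partial_sf|^2\leq
\int|V||\Cal L\theta^2||f_\zeta|^2+
4\int\theta|\partial_s\theta||V_\zeta||f_\zeta||\partial_sf|.$$
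The region $|\zeta|\geq R/2$ contributes at most $C\Cal E(\chi)$, in absolute
value, to each of the three integrals. In the region $|\zeta|<R/2$ we use
\thetag{19} to absorb the last term into the left side. Since
$V_{\zeta\bar\zeta}\geq cr^{-2}$ for $|\zeta|\leq2r$, we obtain
$$\int_{Q_{3/2}\times\triangle(0,2r)}|\nabla_s\chi|^2\leq Cr^2\ell M.$$
As $\chi=0$ for $|\zeta|\geq R$, integration along radii gives the same bound
for the integral of $|\chi|^2$ over this set.

Consider now
$A:=\{y\in F:r/2\leq|y|\leq r,\ |y_n|=\max_j|y_j|\}$. If $\Phi(s,\zeta)\in A$,
then $s\in\bar Q_1$, $r/(2n)\leq|\zeta|\leq r$ and $r|\chi|=r/|\zeta|\geq1$.
Multiply $r|\chi|$ by a cut-off function equal to $1$ at all these points and
supported in $Q_{3/2}\times\{r/(4n)<|\zeta|<2r\}$, and transport it by $\Phi$.
This test function shows that
$$\capa A\leq Cr^{2n}\int_{Q_{3/2}\times\triangle(0,2r)}
\bigl(|\nabla_\zeta\chi|^2+r^{-2}|\nabla_s\chi|^2+r^{-2}|\chi|^2\bigr)
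\leq Cr^{2n}\ell M.$$
It remains to sum this estimate over the $n$ choices of the largest
coordinate and over the radii $2^{-j}r$, $j\geq0$. \qed
\enddemo

\demo{Proof of Theorem 2} Take $R=1$ in Proposition 11. Since
$\sigma_F(z,3n)\leq C$ and $K_D(z)\geq n!/\pi^n$, we get \thetag7.

For the second assertion we may assume, after a dilation, that
$\diam D\leq1$. If $z\in D\cap B(w,r)$, then
$\bar B(w,r)\subset\bar B(z,2r)$. So \thetag7 gives
$\sigma_F(w,r)\leq Cr^2\log(1/r)\,m_D(w,r)$ for $r\leq1/8$. If \thetag5 fails,
then $m_D(w,\cdot)$ is bounded and the Wiener series converges. \qed
\enddemo

Theorems 2 and 3 already give the first assertion of Theorem 1. For
\thetag6 we have to remove the logarithm from \thetag7 on average over the
scales. This is the purpose of the parameter $R$ in Proposition 11.

\demo{Proof of Theorem 1} We may assume that $\diam D\leq1$. Let $P$ be the
set from Corollary 9, fix $w\in\partial D\setminus P$, and put
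$$\sigma_k:=\sigma_F(w,2^{-k}),\qquad e_k:=4^{-k}m_D(w,2^{-k}).$$
Since $m_D(w,\cdot)$ is non-increasing, both assertions follow from
$\sum e_k=\infty$. All indices $k$ below are large.

The sequence $b_k(w)$ is non-increasing, is $O(1/k)$, and has infinite sum.
By Lemma 6, for a small $c>0$ the non-increasing sequence
$\beta_k:=c\,b_{k+2n}(w)$ satisfies
$$0<\beta_k\leq\min\{\sigma_k,1/k\},\qquad\sum\beta_k=\infty.$$

Let $p$ be an integer with $2^p\geq32n$. Choose $z\in D\cap B(w,2^{-k})$ with
$K_D(z)\leq2m_D(w,2^{-k})$. Apply Proposition 11 with $r=2^{1-k}$ and
$R=2^{p-k}/(4n)$, noting that $\bar B(z,3nR)\subset\bar B(w,2^{p-k})$. It gives
$\sigma_k\leq Cp\,(e_k+4^{-p}\sigma_{k-p})$, with $C$ independent of $p$,
whenever $4^pke_k$ is small enough. Fixing a large $p$, we find $c_1,C_1>0$
such that
$$ke_k\leq c_1\implies\sigma_k\leq C_1e_k+\tfrac18\sigma_{k-p}.\tag20$$
For every $k$ we also have $\sigma_k\leq C_2\sigma_{k-p}$, where
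$C_2:=4^{(n-1)p}$.

Put $c_2:=\min\{c_1,1/(8C_1)\}$ and choose $\lambda>0$ with
$C_2^\lambda7^{\lambda-1}\leq1/2$. For a large integer $N$ call
$k\in(N,2N]$ {\it good} if $e_k\geq c_2\beta_{2N}$. If $k$ is not good, then
$ke_k\leq c_1$ and $C_1e_k\leq\sigma_k/8$. So \thetag{20} gives
$\sigma_k\leq\sigma_{k-p}/7$. If fewer than $\lambda N$ indices are good, then
$$(\beta_{2N}/C)^p\leq\prod_{i=0}^{p-1}\frac{\sigma_{2N-i}}{\sigma_{N-i}}
=\prod_{k=N+1}^{2N}\frac{\sigma_k}{\sigma_{k-p}}\leq2^{-N}.$$
Thus, whatever the number of good indices,
$$\sum_{k=N+1}^{2N}e_k\geq\lambda c_2N\bigl(\beta_{2N}-C2^{-N/p}\bigr).$$
Sum over $N=2^\nu$. By Cauchy's condensation test the right sides have
infinite sum. \qed
\enddemo

We can now lengthen the list \thetag1--\thetag3.

\proclaim{Corollary 12} For a bounded pseudoconvex domain
$D\subset\Bbb C^n$, condition \thetag1 is equivalent to the density in
$\partial D$ of the set of points satisfying \thetag4. The same is true with
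\thetag5 or \thetag6 in place of \thetag4.
\endproclaim
\demo{Proof} A relatively closed pluripolar set does not disconnect a ball.
So \thetag3 implies that $B(w,r)\cap\partial D$ is never pluripolar for
$w\in\partial D$. Then $\partial D\setminus P$ is dense in $\partial D$, and
its points satisfy \thetag4--\thetag6. Conversely, \thetag4 and \thetag6 each
imply \thetag5, and \thetag5 on a dense set implies \thetag2. The equivalence
of \thetag1--\thetag3 completes the proof. \qed
\enddemo

\subheading{Example 13} Let $\tau:(0,1]\to(0,1]$ be any non-decreasing function
with $\tau(r)\to0$ as $r\to0$. We construct a bounded pseudoconvex domain $D$
such that $\int_0^1\tau(r)\,r\,m_D(w,r)\,dr<\infty$ for all $w$ in a
non-pluripolar subset of $\partial D$.

For integers $N_k\geq4$ put $L_0:=1$, $L_k:=2^{-k}N_1\cdots N_k$ and
$l_k:=e^{-L_k}$. Choose the $N_k$ inductively so large that
$l_{k+1}\leq l_k/(2N_{k+1})$ and $\tau(l_{k+1})\leq2^{-k}$. Start from
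$[0,l_0]$. Replace each interval $[x,x+l_k]$ of generation $k$ by the
$N_{k+1}$ intervals of length $l_{k+1}$ with left ends $x+jl_k/N_{k+1}$,
$0\leq j<N_{k+1}$. Let $A$ be the resulting Cantor set. The natural
probability measure on $A$ has logarithmic energy at most
$C\sum_k(L_k+1)/(N_1\cdots N_k)<\infty$. So $A$ is not polar.

Fix $x\in A$. For $t\leq l_0$ let $\gamma(t)$ be the infimum of
$\int|\nabla\varphi|^2$ over all $\varphi\in C_0^\infty(\triangle(x,2t))$ equal
to $1$ near $A\cap\bar\triangle(x,t)$. For $t>l_0$ put $\gamma(t):=1$. If
$l_{k+1}\leq t\leq l_k$, then $A\cap\bar\triangle(x,t)$ is covered by at most
$C(1+N_{k+1}t/l_k)N_{k+2}$ intervals of generation $k+2$. Each of them
contributes at most $C/L_{k+2}$. Hence
$$\gamma(t)\leq\frac C{L_{k+1}}+\frac{Ct}{l_kL_k},\qquad
\int_{l_{k+1}}^{l_k}\gamma(t)\frac{dt}t\leq C.$$
It follows that $\int_0^1\tau(t)\gamma(t)\,dt/t<\infty$.

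Let $U:=E\setminus A$ and $z:=x+ir$, $0<r<l_0$. In \thetag{17}, centred at $z$,
use the competitor $\sum_j\kappa_j\varphi_j/(\zeta-z)$. Here $(\kappa_j)$ is a
dyadic partition of unity on $\{|\zeta-z|\geq r/2\}$, and the $\varphi_j$ are
almost extremal for $\gamma$ at the corresponding scales ($\varphi_j=1$ at
scales above $l_0$). This gives
$$K_U(x+ir)\leq C\sum_{j\geq0}(2^jr)^{-2}\gamma(2^jr).$$
Since $\tau$ is non-decreasing, we get
$\int_0^{l_0}\tau(r)\,r\,K_U(x+ir)\,dr<\infty$. By the product formula for the
Bergman kernel, $D:=U\times E^{n-1}$ has the required property at every point
of the non-pluripolar set $A\times E^{n-1}$.

\subheading{Remark 14} The exceptional set in Theorems 1 and 3 may contain a
complex hypersurface, as the domain $(E\setminus\{0\})\times E^{n-1}$ shows.

Boundedness cannot be replaced by the assumption $L_h^2(D)\neq\{0\}$. Yuan
\cite{Yuan} constructed a pseudoconvex domain in $\Bbb C^2$ whose Bergman space
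is one-dimensional. It is the image of a set
$\{1<|u|e^{\sqrt2\psi(x)}<2\}$ under an open holomorphic embedding of
$Y\times\Bbb C$, where $Y$ is a punctured torus and $\psi$ is harmonic on $Y$.
The generator of the Bergman space corresponds to a $2$-form that is
holomorphic wherever $u\neq0$. So the kernel is locally bounded along two
real hypersurfaces in the boundary.

We do not know whether \thetag6 holds at {\it every} regular point. At such
points \thetag7 gives it with an additional factor $\log(1/r)$ under the
integral.

\Refs
\widestnumber\key{Pfl-Zwo 3}
\ref\key Ada-Hed \by D. R. Adams, L. I. Hedberg
\book Function Spaces and Potential Theory \publ Springer \yr 1996\endref
\ref\key Bed-Tay \by E. Bedford, B. A. Taylor
\paper A new capacity for plurisubharmonic functions
\jour Acta Math. \vol 149 \yr 1982 \pages 1--40\endref
\ref\key Chen \by B.-Y. Chen
\paper Capacities, Green function and Bergman functions
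\finalinfo arXiv:2102.12650\endref
\ref\key Din-Sib \by T.-C. Dinh, N. Sibony
\paper Decay of correlations and the central limit theorem for meromorphic maps
\jour Comm. Pure Appl. Math. \vol 59 \yr 2006 \pages 754--768\endref
\ref\key Irg \by M. Irgens \paper Continuation of $L^2$-holomorphic functions
\jour Math. Z. \vol 247 \yr 2004 \pages 611--617\endref
\ref\key Kli \by M. Klimek \book Pluripotential Theory
\publ Oxford University Press \yr 1991\endref
\ref\key Lev-Yam \by N. Levenberg, H. Yamaguchi
\paper The metric induced by the Robin function
\jour Mem. Amer. Math. Soc. \vol 92 \yr 1991\endref
\ref\key Ohs \by T. Ohsawa \paper On the Bergman kernel of hyperconvex domains
\jour Nagoya Math. J. \vol 129 \yr 1993 \pages 43--52\endref
\ref\key Ohs-Tak \by T. Ohsawa, K. Takegoshi
\paper On the extension of $L^2$ holomorphic functions
\jour Math. Z. \vol 195 \yr 1987 \pages 197--204\endref
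\ref\key Pfl \by P. Pflug
\paper Quadratintegrable holomorphe Funktionen und die Serre-Vermutung
\jour Math. Ann. \vol 216 \yr 1975 \pages 285--288\endref
\ref\key Pfl-Zwo 1 \by P. Pflug, W. Zwonek
\paper $L_h^2$-domains of holomorphy and the Bergman kernel
\jour Studia Math. \vol 151 \yr 2002 \pages 99--108\endref
\ref\key Pfl-Zwo 2 \by P. Pflug, W. Zwonek
\paper Logarithmic capacity and Bergman functions
\jour Arch. Math. \vol 80 \yr 2003 \pages 536--552\endref
\ref\key Pfl-Zwo 3 \by P. Pflug, W. Zwonek
\paper $L_h^2$-domains of holomorphy in the class of unbounded Hartogs domains
\jour Illinois J. Math. \vol 51 \yr 2007 \pages 617--624\endref
\ref\key Ran \by T. Ransford \book Potential Theory in the Complex Plane
\publ Cambridge University Press \yr 1995\endref
\ref\key Sad \by A. Sadullaev \paper Rational approximation and pluripolar sets
\jour Mat. Sb. \vol 119 \yr 1982 \pages 96--118\endref
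\ref\key Vig \by G. Vigny
\paper Dirichlet-like space and capacity in complex analysis in several
variables \finalinfo arXiv:0705.3164\endref
\ref\key Vig-Vu \by G. Vigny, D.-V. Vu
\paper Lebesgue points of functions in the complex Sobolev space
\finalinfo arXiv:2306.12332\endref
\ref\key Yam \by H. Yamaguchi
\paper Variations of pseudoconvex domains over $\Bbb C^n$
\jour Michigan Math. J. \vol 36 \yr 1989 \pages 415--457\endref
\ref\key Yuan \by Y. Yuan
\paper Pseudoconvex domains in complex Euclidean space with finite-dimensional
Bergman spaces \finalinfo arXiv:2610.21749\endref
\ref\key Zwo \by W. Zwonek
\paper Wiener's type criterion for Bergman exhaustiveness
\jour Bull. Polish Acad. Sci. Math. \vol 50 \yr 2002 \pages 297--311\endref
\endRefs
\enddocument
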